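\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\lp}{\mathcal{U}}
\newcommand{\Du}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of WP for KdV-type equations]{A short proof of well-posedness for quadratic KdV-type equations with bounded primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirayama, Kinoshita, and Okamoto proved that the equation
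\[
\dt u + \frac13 \dx^3 u = c_1 u \dx^2 u + c_2 (\dx u)^2
\]
is locally well-posed for data in $H^s(\R)$, $s \ge 1$, with bounded primitives.
We give a short proof of their theorem.
The case $s=1$ is settled by one contraction argument, whose only dispersive input is the boundedness of the Airy function.
The case $s>1$ then follows from translation invariance.
The proof also gives unconditional uniqueness and analytic dependence on the data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for
\begin{equation} \label{KdV}
\dt u + \frac13 \dx^3 u = c_1 u \dx^2 u + c_2 (\dx u)^2
\end{equation}
on the real line, with fixed coefficients $c_1,c_2 \in \R$.

The term $u\dx^2u$ cannot be treated perturbatively in $H^s(\R)$.
Already for linear equations, well-posedness in $L^2(\R)$ imposes a Mizohata-type condition on the primitive of the coefficient of $\dx^2$ (Tarama \cite{Tar95}).
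For \eqref{KdV} with $c_1 \ne 0$, Pilod \cite{Pil08} ruled out a $C^2$ flow map on every $H^s(\R)$.
Positive results were obtained in weighted Sobolev spaces by Kenig, Ponce, and Vega \cite{KPV94} and by Kenig and Staffilani \cite{KS97}, and in the spaces $l^1H^s(\R)$, $s>\frac52$, by Harrop-Griffiths \cite{HG15}.

Hirayama, Kinoshita, and Okamoto \cite{HKO}, following Ozawa's work on Schr\"odinger equations \cite{Oza98}, assumed only that the primitive is bounded.
Let $\X^s$ consist of those $f \in H^s(\R)$ for which the improper integral $\int_{-\infty}^x f(y)dy$ converges and
\[
\| f \|_{\X^s} := \| f \|_{H^s} + \sup_{x \in \R} \left| \int_{-\infty}^x f(y) dy \right| < \infty .
\]
Their main theorem \cite[Theorem 1.1]{HKO} states that \eqref{KdV} is locally well-posed in $\X^s$ for all $s \ge 1$, with a locally Lipschitz flow map and with an existence time determined by the $\X^1$ norm of the datum.
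For later work on related equations, see \cite{Aka25, CCW26}.

Our purpose is to prove this theorem by elementary means, in the following form.
Solutions are understood in the sense of distributions, with $u\dx^2u = \dx(u\dx u)-(\dx u)^2$.

\begin{thm} \label{WP}
For every $M>0$ there is $T=T(M)>0$ such that the following hold for all $s \ge 1$.
\begin{enumerate}
\item[(i)] If $u_0 \in \X^s$ and $\|u_0\|_{\X^1} \le M$, then \eqref{KdV} has a solution $u \in C([-T,T];\X^s)$ with $u(0)=u_0$. It is real valued if $u_0$ is.
\item[(ii)] On any interval $I \ni 0$, there is at most one solution in $C(I;\X^1)$ with a given initial value.
\item[(iii)] The map $u_0 \mapsto u$ in \textup{(i)} is analytic, and any two such solutions satisfy
\[
\sup_{|t| \le T} \| u(t)-\tilde u(t) \|_{\X^s}
\le C(M,s) \big( 1+\|u_0\|_{\X^s}+\|\tilde u_0\|_{\X^s} \big) \|u_0-\tilde u_0\|_{\X^s}.
\]
\end{enumerate}
\end{thm}

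\begin{rmk}
Uniqueness without an auxiliary space and analyticity are not asserted in \cite{HKO}.
They come out of the proof, which also allows complex valued data.
\end{rmk}

The proof in \cite{HKO} solves a gauged system for data in $\X^2$ by means of the Strichartz, local smoothing, and maximal function estimates, and then checks that the system is equivalent to \eqref{KdV}.
It reaches $\X^1$ through a priori bounds and approximation, and $\X^s$ through paraproducts and the fractional Leibniz rule in mixed norms.
We use one equation and one fixed point argument, and all our norms are suprema in time of norms in $x$.

Let us explain why this is possible.
Write $\Lc := \dt+\frac13\dx^3$ and $\Lambda := \int_{-\infty}^x u\,dy$.
As in \cite{Oza98,HKO}, the gauge factor $e^{-c_1\Lambda}$ removes $u\dx^2u$.
The equation for $w=e^{-c_1\Lambda}u$ still contains terms of the types $(\dx w)^2$ and $u^2\dx w$, each of which loses a derivative.
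Both are removed by the identity
\[
\dx(\dx f \, \dx g) = \Lc(fg)-f\Lc g-g\Lc f .
\]
For the second term, the point is to regard $u^2$ as the derivative of a bounded function.
In effect, $\dx w$ is replaced by
\begin{equation} \label{good}
e^{-c_1\Lambda} \left( \dx u - c_2u^2 - c_1^2 u \int_{-\infty}^x u^2 dy \right).
\end{equation}
For a solution $u$, the image of \eqref{good} under $\Lc$ contains no second derivative of $u$, and it lies in $L^1+L^2$ as soon as $u \in \X^1$.
This suffices to bound \eqref{good} in $L^2$, and leads to Theorem \ref{WP} with $s=1$ in \S\ref{S:1}.
In \S\ref{S:s}, we show that a holomorphic map on $\X^1$ which commutes with translations automatically acts on every $\X^s$.

Several of these ideas have earlier sources.
Without its last term, \eqref{good} is the twice gauged unknown of \cite[\S4.3]{HKO}.
The last term is what lets us dispense with local smoothing.
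Such corrections are normal forms in the sense of Shatah \cite{Sha85}, and the above identity is the Airy counterpart of the familiar one for the null form $Q_0$ (see \cite{KM95}).
Normal forms are used to prove unconditional uniqueness in \cite{BIT11, KOY20}, among other works; for the KdV equation in $L^2(\R)$, such uniqueness is due to Zhou \cite{Zho97}.
That smoothness and equivariance of a flow imply persistence of regularity goes back to Ebin and Marsden \cite{EM70}; see Bruveris \cite{Bru17} for a general version with an integer number of extra derivatives.
To reach fractional orders, we combine this principle with Meyer's telescoping argument \cite{Mey81}.
Related nonlinear interpolation results are in \cite{ABITZ, KSST}.

\subsection{Notation}

Functions are complex valued, and $f_x := \dx f$.
We set $\kappa := c_2-c_1$.
From now on, $I \subset [-1,1]$ is a compact interval of positive length containing $0$, and $C_IZ := C(I;Z)$ carries the supremum norm.

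Let $E$ be the space of bounded continuous functions on $\R$ which tend to $0$ at $-\infty$, with the $L^\infty$ norm.
If $f$ has a primitive in $E$, we denote it by $\dx^{-1}f$.
Note that $H^1 \hookrightarrow E$ and that $\dx^{-1} \colon L^1 \to E$ is bounded.
We use the spaces $B := L^1+L^2 \hookrightarrow H^{-1}$ and
\begin{align*}
S &:= \{ f \in B \colon f \text{ has a primitive in } E \}, & \|f\|_S &:= \|f\|_B+\|\dx^{-1}f\|_{L^\infty}, \\
Y &:= \{ w \in C_IH^1 \colon \Lc w \in C_IS \}, & \|w\|_Y &:= \|w\|_{C_IH^1}+\|\Lc w\|_{C_IS}.
\end{align*}
The spaces $\X^s$, $S$, and $Y$ are complete, since differentiation is continuous on distributions.
We put
\[
\lp(t) := e^{-\frac t3 \dx^3}, \qquad \Du Q(t) := \int_0^t \lp(t-t')Q(t')dt' .
\]
Duhamel's formula $v=\lp(t)v(0)+\Du \Lc v$ holds whenever $v, \Lc v \in C_IH^{-1}$.
Implicit constants in $\lesssim$ may depend on $c_1$ and $c_2$, but not on $I$.

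We use three standard facts on holomorphic maps between complex Banach spaces (see \cite[Appendix A]{PT87}).
Bounded multilinear maps, convergent power series, and compositions of holomorphic maps are holomorphic.
A holomorphic map bounded by $A$ on an open ball of radius $r$ has derivative of norm at most $A/r$ at the center, and in one variable its $k$-th derivative there is at most $k!A/r^k$ (Cauchy's estimate).
A pointwise limit of a locally uniformly bounded sequence of holomorphic maps is holomorphic (Vitali's theorem, applied on complex lines).

\section{Lemmas}

We prepare three elementary lemmas.
The first one contains all the dispersion that we need.
Its part (i) is a weak form of the dual Strichartz estimate, proved by the usual $TT^*$ argument.

\begin{lem} \label{lem:lin}
\textup{(i)} The operator $\Du$ is bounded from $C_IB$ to $C_IL^2$.

\textup{(ii)} If $N,Q \in C_IB$ and $P \in C_IL^2$ satisfy $\dx N=\Lc P+Q$, then $\Du N \in C_IH^1$ and
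\[
\|\Du N\|_{C_IH^1} \lesssim \|N\|_{C_IB}+\|P\|_{C_IL^2}+\|Q\|_{C_IB}.
\]
\end{lem}

\begin{proof}
(i) Every element of $C_IB$ is a uniform limit in $B$ of step functions of $t$ with values in $L^2$, so it suffices to prove the bound for such a step function $Q$.
Split it into step functions $Q_1+Q_2$ with $\|Q_1(t)\|_{L^1}+\|Q_2(t)\|_{L^2} \le 2\|Q(t)\|_B$.
The unitarity of $\lp(t)$ takes care of $Q_2$.
The convolution kernel of $\lp(t)$ is $|t|^{-1/3}\operatorname{Ai}(x/t^{1/3})$, and the Airy function is bounded on $\R$.
Thus
\begin{align*}
\|\Du Q_1(t)\|_{L^2}^2
&= \int_0^t\!\!\int_0^t \big( \lp(t''-t')Q_1(t'),Q_1(t'') \big)_{L^2} \, dt'dt'' \\
&\lesssim \sup_{I} \|Q_1\|_{L^1}^2 \iint_{[-1,1]^2} \frac{dt'dt''}{|t'-t''|^{1/3}}
\lesssim \sup_I \|Q\|_B^2 .
\end{align*}

(ii) We have $\Du N \in C_IL^2$ by (i), and $\Lc(\dx\Du N-P)=Q$.
Hence $\dx\Du N=P-\lp(t)P(0)+\Du Q$, and we apply (i) again.
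\end{proof}

Next come the product and chain rules for $\Lc$ at low regularity.

\begin{lem} \label{lem:calc}
Let $f,g$ be continuous on an open subset of $\R^2$, with $f_x,g_x \in L^2_{\loc}$ and $\Lc f,\Lc g \in L^1_{\loc}$.
Then
\begin{equation} \label{prod2}
\Lc(fg)=\dx(f_xg_x)+f\Lc g+g\Lc f .
\end{equation}
If $f_x$ is continuous, then
\begin{equation} \label{prod3}
\Lc(fg^2)=\dx \big( fg_x^2+2f_xgg_x \big)+2fg\Lc g+g^2\Lc f-f_xg_x^2 .
\end{equation}
If, in addition, $f_{xx} \in L^2_{\loc}$ and $h$ is holomorphic near the range of $f$, then
\begin{equation} \label{chain}
\Lc \big(h(f)\big)=h'(f)\Lc f+h''(f)f_xf_{xx}+\tfrac13h'''(f)f_x^3 .
\end{equation}
\end{lem}

\begin{proof}
For smooth functions, \eqref{prod2} and \eqref{chain} follow by expanding $\dx^3$.
To get \eqref{prod3}, apply \eqref{prod2} to $f \cdot g^2$ and to $g \cdot g$, and write $f\dx(g_x^2)=\dx(fg_x^2)-f_xg_x^2$.

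In general, we mollify $f$ and $g$ in $(t,x)$, which commutes with $\Lc$.
Apart from locally uniformly convergent factors, each product above has either one factor converging in $L^1_{\loc}$ or at most two converging in $L^2_{\loc}$.
So the identities pass to the limit in distributions.
\end{proof}

The last lemma deals with primitives.

\begin{lem} \label{lem:prim}
\textup{(i)} Let $V \in C_IE$ and $W \in C_IE+C_IB$. If $\Lc \dx V=\dx W$, then $\Lc V=W$.

\textup{(ii)} The map $w \mapsto \dx^{-1}(w-w(0))$ is well defined and bounded from $Y$ to $C_IE$.
\end{lem}

\begin{proof}
(i) The distribution $\Lc V-W$ is invariant under translations in $x$.
Its pairing with a test function tends to $0$ when the test function is translated toward $x=-\infty$, by dominated convergence.
Hence it vanishes.

(ii) Fix $\rho \in C_c^\infty(\R)$ with $\int\rho=1$.
The function $\chi := \mathbf{1}_{(0,\infty)}-\dx^{-1}\rho$ is bounded and compactly supported, and $f=\dx(\chi*f)+\rho*f$ for $f \in L^2$.
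Since $\dt w=\Lc w-\frac13\dx^3w$, we get
\[
w(t)-w(0)=\dx \left[ \chi*\big(w(t)-w(0)\big)+\int_0^t \Big( \rho*\dx^{-1}\Lc w-\tfrac13\rho''*w \Big) dt' \right].
\]
Convolution with $\chi$ or $\rho''$ is bounded from $L^2$ to $E$, and convolution with $\rho$ is bounded on $E$.
This proves the claim.
\end{proof}

\section{Well-posedness in $\X^1$ by a single contraction} \label{S:1}

We begin with the gauged equation.
Call $w \in C_I\X^1$ \emph{admissible} if $\phi := 1-c_1\dx^{-1}w$ satisfies $\inf_{I \times \R}|\phi|>0$.
For such $w$, we define
\begin{equation} \label{defN}
a := \frac1\phi, \quad u := aw, \quad R := \dx^{-1}(u_x^2), \quad
N(w) := \dx \Big( \kappa\phi R+\frac{c_1^2}{3}u^2w \Big).
\end{equation}
These make sense because
\begin{equation} \label{der}
\phi_x=-c_1w, \qquad a_x=c_1au, \qquad u_x=aw_x+c_1u^2 .
\end{equation}
Let $G(\zeta) := \int_0^\zeta e^{-c_1\eta}d\eta$, so that $G'(\zeta)=e^{-c_1\zeta}=1-c_1G(\zeta)$.

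\begin{lem} \label{lem:gauge}
Let $u \in C_I\X^1$ and $\Lambda := \dx^{-1}u$.
Then $w := e^{-c_1\Lambda}u$ is admissible, with $\phi=e^{-c_1\Lambda}$ and $aw=u$.
Moreover, $u$ solves \eqref{KdV} if and only if $\Lc w=N(w)$.
\end{lem}

\begin{proof}
The first assertion follows from $\dx^{-1}w=G(\Lambda)$.
The right-hand side of \eqref{KdV} equals $\dx(c_1uu_x+\kappa R)$.
By Lemma \ref{lem:prim} (i), the two equations are therefore equivalent to
\begin{equation} \label{two}
\Lc\Lambda=c_1uu_x+\kappa R
\qquad \text{and} \qquad
\Lc \big(G(\Lambda)\big)=\phi \Big( \kappa R+\frac{c_1^2}{3}u^3 \Big),
\end{equation}
respectively.
Either one implies $\Lc\Lambda \in L^1_{\loc}$; for the second, apply \eqref{chain} to $G(\Lambda)$ and a local inverse of $G$.
Then \eqref{chain} gives
\[
\Lc \big(G(\Lambda)\big)=\phi \Big( \Lc\Lambda-c_1uu_x+\frac{c_1^2}{3}u^3 \Big),
\]
so each equation in \eqref{two} implies the other.
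\end{proof}

For admissible $w$ and $k=1,2$, put $q_k := a^kw_x^2+2(a^k)_xww_x$.
From \eqref{der}, we have $\phi u_x^2=q_1+c_1^2u^3w$ and $\dx(u^2w)=3u^2w_x+2c_1u^3w$.
Consequently,
\begin{equation} \label{expand}
N(w)=\kappa q_1+c_1^2u^2w_x+N_0, \qquad
N_0 := c_1^2 \Big( \kappa+\frac23c_1 \Big) u^3w-c_1\kappa wR .
\end{equation}
Here $q_1 \in C_IL^1$, and the other terms are in $C_IL^2$.
If $A^{-1} \le |\phi| \le A$ and $\|w\|_{C_IH^1} \le 1$, then \eqref{defN}, \eqref{der}, and \eqref{expand} show that
\begin{equation} \label{NS}
\|N(w)\|_{C_IS} \le C(A) \|w\|_{C_IH^1}^2 .
\end{equation}

The next proposition is the main step.

\begin{prop} \label{prop:key}
The map $w \mapsto \Du N(w)$ is holomorphic from the open set of admissible elements of $Y \cap C_I\X^1$ to $Y$.
If $A^{-1} \le |\phi| \le A$ and $\|w\|_Y \le 1$, then
\[
\|\Du N(w)\|_Y \le C(A)\|w\|_Y^2 .
\]
\end{prop}

\begin{proof}
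We shall write $\dx N(w)$ in the form required by Lemma \ref{lem:lin} (ii).
Let $d := \|w\|_Y$.
The phrase ``$f=O(d^m)$ in $Z$'' means that $f \in C_IZ$ with norm at most $C(A)d^m$.
The restriction $d \le 1$ serves only to absorb higher powers of $d$.

By \eqref{der}, $w$ and $u$ are $O(d)$ in $H^1 \hookrightarrow L^2 \cap L^\infty$.
Also, $(a^k)_x=O(d)$ and $R=O(d^2)$ in $L^\infty$.
Lemma \ref{lem:prim} (i) gives $\Lc\phi=-c_1\dx^{-1}\Lc w$.
So \eqref{chain} with $h(\zeta)=\zeta^{-k}$ yields
\begin{equation} \label{La}
\Lc (a^k)=-c_1h'(\phi)\dx^{-1}\Lc w+c_1^2h''(\phi)ww_x-\frac{c_1^3}{3}h'''(\phi)w^3 ,
\end{equation}
which is $O(d)$ in $L^2+L^\infty$.
For $k=1,2$, identity \eqref{prod3} now reads
\begin{equation} \label{quad}
\Lc(a^kw^2)=\dx q_k+r_k, \qquad
r_k := 2a^kw\Lc w+w^2\Lc (a^k)-(a^k)_xw_x^2 .
\end{equation}
Since $\Lc w=O(d)$ in $L^1+L^2$, H\"older's inequality shows that $q_k$ and $r_k$ are $O(d^2)$ in $L^1$.

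The case $k=1$ of \eqref{quad} handles the first term in \eqref{expand}.
For the second term, let $F := \dx^{-1}(u^2)=\dx^{-1}(a^2w^2)$, which is $O(d^2)$ in $E$.
The case $k=2$ and Lemma \ref{lem:prim} (i) give $\Lc F=q_2+\dx^{-1}r_2$.
Hence, by \eqref{prod2},
\[
\dx(u^2w_x)=\Lc(Fw)-F\Lc w-wq_2-w\dx^{-1}r_2 .
\]
Altogether, $\dx N(w)=\Lc P+Q$ with
\[
P := \kappa aw^2+c_1^2Fw, \qquad
Q := \dx N_0-\kappa r_1-c_1^2 \big( F\Lc w+wq_2+w\dx^{-1}r_2 \big).
\]
Note that $\dx N_0$ is a linear combination of $u^3w_x$, $u^2wu_x$, $w_xR$, and $wu_x^2$.
By the bounds above,
\begin{align*}
P,\ u^3w_x,\ u^2wu_x,\ w_xR,\ w\dx^{-1}r_2 &=O(d^2) \quad \text{in } L^2, \\
wu_x^2,\ r_1,\ wq_2 &=O(d^2) \quad \text{in } L^1, \\
F\Lc w &=O(d^2) \quad \text{in } B .
\end{align*}
Since $\Lc\Du N(w)=N(w)$, the estimate follows from Lemma \ref{lem:lin} (ii) and \eqref{NS}.

It remains to check holomorphy.
The functions $\phi$ and $a$ depend holomorphically on $w$ in the Banach algebra $C_IL^\infty$.
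After substituting \eqref{der} and \eqref{La}, each of $N(w)$, $\dx^{-1}N(w)$, $P$, and $Q$ is a finite sum of multilinear expressions in $\phi$, $a$, and $w \in Y$, bounded by the inequalities just used.
Thus $w \mapsto (N(w),P,Q)$ is holomorphic into the closed subspace $\{\dx N=\Lc P+Q\}$ of $C_IS \times C_IL^2 \times C_IB$.
On this subspace, the linear map $(N,P,Q) \mapsto \Du N \in Y$ is bounded by Lemma \ref{lem:lin} (ii).
\end{proof}

\subsection{Proof of Theorem \ref{WP} with $s=1$} \label{S:proof1}

Fix $M>0$.
In this subsection, constants may depend on $M$.

\smallskip
\emph{Step 1: data which are small in $H^1$.}
For a small $\delta=\delta(M)>0$, let
\[
\Omega := \{ f \in \X^1 \colon \|\dx^{-1}f\|_{L^\infty}<M, \ \|f\|_{H^1}<\delta \},
\qquad Y_0 := \{ z \in Y \colon z(0)=0 \}.
\]
Given $f \in \Omega$ and $z \in Y_0$ with $\|z\|_Y<2\delta$, we set
\[
\phi_0 := e^{-c_1\dx^{-1}f}, \qquad w_0 := \phi_0f=\dx G(\dx^{-1}f), \qquad w := \lp(t)w_0+z .
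\]
Then $\|w\|_Y \lesssim \delta$.
By Lemma \ref{lem:prim} (ii), $w$ belongs to $Y \cap C_I\X^1$, depends holomorphically on $(f,z)$, and satisfies
\[
|\phi-\phi_0|=|c_1\dx^{-1}(w-w_0)| \lesssim \delta .
\]
For small $\delta$, we thus have $\|w\|_Y \le 1$ and $|\phi/\phi_0-1| \le \frac12$.
By Proposition \ref{prop:key} with $A=2e^{|c_1|M}$, the map $\Psi(f,z) := \Du N(w) \in Y_0$ is holomorphic and
\[
\|\Psi(f,z)\|_Y \le K\delta^2 ,
\]
where $K$ is independent of $\delta$.
We also require $K\delta \le \frac12$.
Cauchy's estimate then gives $\|D_z\Psi(f,z)\| \le \frac12$ for $\|z\|_Y \le \delta$.
So $\Psi(f,\cdot)$ is a contraction of the closed ball of radius $\delta$ in $Y_0$.
Its fixed point is holomorphic in $f$, being the limit of the iterates of $0$.
The corresponding $w$ solves $\Lc w=N(w)$ with $w(0)=w_0$.

To undo the gauge, put
\[
\Lambda := \dx^{-1}f-c_1^{-1}\log(\phi/\phi_0) \quad \text{if } c_1 \ne 0,
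\qquad \Lambda := \dx^{-1}w \quad \text{if } c_1=0,
\]
with the principal branch of the logarithm.
Then $\Lambda \in C_IE$, $e^{-c_1\Lambda}=\phi$, and $\dx\Lambda=aw=u$.
By Lemma \ref{lem:gauge}, $u \in C_I\X^1$ solves \eqref{KdV}, and $u(0)=f$.
These formulas and \eqref{der} show that $f \mapsto u$ is bounded and holomorphic from $\Omega$ to $C_I\X^1$.

\smallskip
\emph{Step 2: large data.}
Equation \eqref{KdV} is invariant under $u \mapsto \lambda u(\lambda^3t,\lambda x)$.
For $0<\lambda \le 1$, the function $f_\lambda(x) := \lambda f(\lambda x)$ satisfies
\begin{equation} \label{scale}
\|\dx^{-1}f_\lambda\|_{L^\infty}=\|\dx^{-1}f\|_{L^\infty}, \qquad
\|f_\lambda\|_{H^1} \le \lambda^{1/2}\|f\|_{H^1}.
\end{equation}
Choose $\lambda$ with $\lambda^{1/2}M \le \delta$, apply Step 1 to $f_\lambda$ with $I=[-1,1]$, and scale back.
With $T=\lambda^3$, we obtain a bounded holomorphic solution map
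\begin{equation} \label{flow}
\Phi \colon \{ f \in \X^1 \colon \|f\|_{\X^1}<M \} \to C([-T,T];\X^1).
\end{equation}
By Cauchy's estimate, it is Lipschitz on the ball of radius $M/2$.

\smallskip
\emph{Step 3: uniqueness.}
Consider two solutions in $C([0,T'];\X^1)$ with the same initial value $f$, and take $M$ larger than both of their norms.
Rescale them with a small $\lambda$, so that $f_\lambda \in \Omega$, and restrict them to $I=[0,1]$.
Let $w$ be the gauge transform of either rescaled solution, as in Lemma \ref{lem:gauge}.
Then $\|w\|_{C_IH^1} \lesssim \lambda^{1/2}$ by \eqref{scale}, and $\Lc w=N(w)$.
By \eqref{NS}, it follows that $w \in Y$ and $\|w\|_Y \lesssim \lambda^{1/2}$.
For small $\lambda$, the function $z=w-\lp(t)w(0)$ therefore satisfies $\|z\|_Y \le \delta$, and Duhamel's formula shows that it is the fixed point of $\Psi(f_\lambda,\cdot)$.
Since $w$ determines $u$, the two solutions agree on $[0,\lambda^3]$.
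Restarting at the largest time up to which they agree, we see that they agree on $[0,T']$.
For negative times, use $I=[-1,0]$.

Finally, $\bar u$ is a solution whenever $u$ is, so real data give real solutions.
As $M$ is arbitrary, Theorem \ref{WP} is proved for $s=1$. \qed

\section{Persistence of regularity via translation invariance} \label{S:s}

By uniqueness, the map \eqref{flow} commutes with translations in $x$ and sends $0$ to $0$.
We need no further information from the equation.

\begin{prop} \label{prop:reg}
There is an absolute constant $C_0 \ge 1$ with the following property.
Let $\Phi$ be a bounded holomorphic map from $\{ f \in \X^1 \colon \|f\|_{\X^1}<2C_0M \}$ to $C_I\X^1$ which commutes with translations and satisfies $\Phi(0)=0$.
Then, for every $s>1$, $\Phi$ is holomorphic from $\Omega_s := \{ f \in \X^s \colon \|f\|_{\X^1}<M \}$ to $C_I\X^s$, and
\begin{equation} \label{tame}
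\|\Phi(f)\|_{C_I\X^s} \le C(\Phi,s) \|f\|_{\X^s} \qquad (f \in \Omega_s).
\end{equation}
\end{prop}

\begin{proof}
If a symbol satisfies $|m(\xi)| \le A\min(1,|\xi|)$, then $m(-i\dx)g$ has a primitive in $H^1 \hookrightarrow E$ for every $g \in H^1$, and Plancherel's theorem gives
\begin{equation} \label{mult}
\|m(-i\dx)g\|_{\X^1} \lesssim A\|g\|_{H^1}.
\end{equation}
For integers $j \ge 0$ and $\zeta \in \C$, let $\Pi_j$ and $\tau_\zeta$ be the multipliers with symbols $\mathbf{1}_{\{|\xi| \le 2^j\}}$ and $e^{i\zeta\xi}$.
Given $f \in \Omega_s$, we set $f_j := \Pi_jf$, $f_{-1} := 0$, and
\[
\eps_0 := \|f\|_{\X^1}, \qquad \eps_j := \|f_j-f_{j-1}\|_{H^1} \quad (j \ge 1).
\]
With $\sigma := s-1$, we have $\sum_j4^{j\sigma}\eps_j^2 \lesssim \|f\|_{\X^s}^2$.
Apply \eqref{mult} to the symbols $e^{i\zeta\xi}\mathbf{1}_{\{|\xi| \le 2^j\}}-1$ and, for $j \ge 1$, $e^{i\zeta\xi}\mathbf{1}_{\{2^{j-1}<|\xi| \le 2^j\}}$.
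For $j \ge 0$ and $|\zeta| \le 2^{-j}$, this yields
\begin{equation} \label{shift}
\|\tau_\zeta f_j\|_{\X^1} \le C_0\|f\|_{\X^1}, \qquad
\|\tau_\zeta f_j-\tau_\zeta f_{j-1}\|_{\X^1} \lesssim \eps_j ,
\end{equation}
which fixes $C_0$.
It also follows from \eqref{mult} that $f_j \to f$ in $\X^1$, and that $\tau_\zeta f_j=\sum_n \zeta^n\dx^nf_j/n!$ is an entire function of $\zeta$ with values in $\X^1$.

By Cauchy's estimate, $\Phi$ is Lipschitz on the ball of radius $C_0M$.
So \eqref{shift} shows that
\[
\zeta \mapsto \Phi(\tau_\zeta f_j)-\Phi(\tau_\zeta f_{j-1}) \in C_IH^1
\]
is holomorphic and bounded by $C\eps_j$ on the disc $|\zeta|<2^{-j}$.
For real $\zeta$, it equals $g_j(t,x+\zeta)$, where $g_j := \Phi(f_j)-\Phi(f_{j-1})$.
Its $k$-th derivative at $0$ is therefore $\dx^kg_j$, and Cauchy's estimate gives
\begin{equation} \label{gj}
\|g_j\|_{C_IH^{k+1}} \le C_k2^{jk}\eps_j \qquad (k=0,1,2,\dots).
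\end{equation}

Fix an integer $k>\sigma$, and let $\theta_j := 2^{-j}(1+\xi^2)^{1/2}$.
Since $0<\sigma<k$, the sum $\sum_j\theta_j^{2\sigma}/(1+\theta_j^{2k})$ is bounded uniformly in $\xi$.
For any finite set $J$ of indices, the Cauchy--Schwarz inequality thus gives
\[
(1+\xi^2)^{\sigma} \Big| \sum_{j \in J}\widehat{g}_j(t,\xi) \Big|^2
\lesssim \sum_{j \in J}4^{j\sigma}(1+\theta_j^{2k})|\widehat{g}_j(t,\xi)|^2 .
\]
Multiplying by $1+\xi^2$, integrating, and using \eqref{gj}, we get
\[
\Big\| \sum_{j \in J}g_j \Big\|_{C_IH^s}^2 \lesssim \sum_{j \in J}4^{j\sigma}\eps_j^2 .
\]
Hence $\sum_jg_j$ converges in $C_IH^s$, and its sum is $\lim_j\Phi(f_j)=\Phi(f)$.
Together with the Lipschitz bound $\|\Phi(f)\|_{C_I\X^1} \lesssim \|f\|_{\X^1}$, this proves \eqref{tame}.

The maps $\Pi_j\Phi \colon \Omega_s \to C_IH^s$ are holomorphic, and they are locally uniformly bounded by \eqref{tame}.
They converge pointwise to $\Phi$, because $\{\Phi(f)(t) \colon t \in I\}$ is compact in $H^s$.
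So $\Phi$ is holomorphic into $C_IH^s$.
Since $\dx^{-1}\Phi$ is holomorphic into $C_IE$ by hypothesis, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{WP} with $s>1$}

Let $\Phi$ and $T$ be given by \eqref{flow} for the radius $4C_0M$.
Then $T$ does not depend on $s$, and it serves for $s=1$ as well.
Proposition \ref{prop:reg}, with $2M$ in place of $M$, gives (i) and the analyticity in (iii).
Part (ii) was proved in \S\ref{S:proof1}.

If $f \in \X^s$ and $\|f\|_{\X^1} \le M$, then \eqref{tame} holds on the open ball of radius $M$ about $f$ in $\X^s$.
By Cauchy's estimate, $D\Phi(f) \colon \X^s \to C([-T,T];\X^s)$ has norm at most $C(M,s)(1+\|f\|_{\X^s})$.
Integrating along the segment from $u_0$ to $\tilde u_0$ gives the inequality in (iii). \qed

\end{document}
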